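# Resilience of scale-free trees of multi-stable oscillators: thresholds for random and targeted attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many nodes must be perturbed to destroy the collective state of multi-stable Duffing oscillators on a Barabási–Albert tree with $N$ nodes. At every sufficiently strong fixed coupling, we prove that the multi-node Basin Stability falls from one to zero at an attack size of order $N/(\ln N)^2$ if nodes are ranked by degree, $N^{1/2}$ if by betweenness, and $N^{1/3}$ if by closeness. If nodes are chosen at random, any diverging number of them is fatal. In this regime closeness is therefore more dangerous than betweenness, and a random attack is more efficient than all three targeted ones. The proof rests on a nonlinear recovery criterion valid on every network, and on locating weakly attached stars in each ranking.

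---

Whether a network recovers from a large perturbation depends on which nodes are hit. Multi-node Basin Stability [1,2] measures this by the probability of recovery. Meena, Rungta and Sinha [3], extending [4], estimated it for Duffing oscillators on scale-free networks, from simulations at size $100$ and unit coupling. They concluded that attacks on central nodes are much more efficient than random ones and that betweenness is the decisive centrality. They also found a vanishing critical fraction of attacked nodes when each new node brings $m=1$ link.

Other studies point to the periphery. Dead trees weaken power grids [5], minimal fatal shocks concentrate on tree-like structures [6], and inactivating low-degree oscillators can be more harmful than inactivating hubs [7]. Bistable fronts can be pinned on trees [8], and resistance distances govern the linear response of oscillator networks [9]. To our knowledge, no earlier work establishes how the fatal number of nodes grows with network size under the competing attack rules. Here we obtain matching upper and lower bounds for the random rule and all three high-centrality rules of [3], for $m=1$ and strong coupling.

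We use the equations and limit-cycle parameters of [3]:

$$
\dot x_i=y_i+C\big((Px)_i-x_i\big),\qquad \dot y_i=F(x_i)-\tfrac12y_i+\gamma(t). \tag{1}
$$

Here $F(x)=x-x^3$ and $\gamma(t)=0.1\sin t$. The matrix $P_{ij}=A_{ij}/k_i$ is built from the adjacency matrix $A$ and the degrees $k_i$. An isolated oscillator, with state $z=(x,y)$, has a limit cycle $z_\pm(t)$ in each well.

The Barabási–Albert tree $T_N$ [10] grows from a root. Each new node chooses its parent with probability proportional to one plus the parent's number of children. This weight is the degree for every node except the root.

Before the attack all nodes follow $z_-(t)$. At $t=0$ a set $H$ of $n$ nodes is selected, either uniformly at random or as the top $n$ in one of three rankings:

(i) degree;

(ii) betweenness, which on a tree is proportional to the number of pairs that a node separates;

(iii) closeness, which is inversely proportional to the sum of the distances from a node.

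Ties are broken arbitrarily. The nodes of $H$ then receive independent states drawn from a law $\nu$ of bounded support. The three schemes of [3] are:

(i) *Attractor switching:* $\nu$ is the law of $z_+(\tau)$, with $\tau$ uniform on $[0,2\pi]$.

(ii) *Small volume:* $\nu$ is concentrated in the basin of $z_+$.

(iii) *Large volume:* $\nu$ is uniform on $[-1,1]^2$.

The Basin Stability $\mathrm{BS}$ is the probability, over the tree and the attack, that $z_i(t)-z_-(t)\to0$ for every $i$. We write $a\ll b$ for $a/b\to0$, and define $n^*$ as follows.

| Attack rule | random | closeness | betweenness | degree |
|---|---|---|---|---|
| $n^*$ | $1$ | $N^{1/3}$ | $N^{1/2}$ | $N/(\ln N)^2$ |

**Theorem 1.** *For each $\nu$ there is $C_0$ such that the following holds for every fixed $C\ge C_0$, as $N\to\infty$ with $1\le n\le N/4$.*

*(a) Under each centrality rule, $\mathrm{BS}\to1$ if $n\ll n^*$.*

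*(b) For attractor switching and large-volume perturbations, $\mathrm{BS}\to0$ under each of the four rules if $n\gg n^*$. Under random attacks of fixed size, $\mathrm{BS}$ stays bounded away from $0$ and $1$.*

*(c) For small-volume perturbations there is $\epsilon=\epsilon(C,\nu)>0$ such that $\mathrm{BS}\to0$ under random attacks if $n\gg N^{1-\epsilon}$.*

We first analyse one oscillator, then arbitrary networks, then stars, and lastly the scale-free tree. Constants $M,c>0$ may change from line to line. They never depend on the network, and they do not depend on $C$ unless we say so.

## A single multi-stable oscillator

**The limit cycles.** Putting $x=-1+w$ gives
$$\ddot w+\tfrac12\dot w+2w=\gamma+3w^2-w^3.$$
We solve this among $2\pi$-periodic functions, using the sum of the moduli of the Fourier coefficients as norm. Inverting the left side multiplies harmonic $j$ by $m_j=(2-j^2+ij/2)^{-1}$. We have $|m_j|,|jm_j|\le0.9$ for all $j$, and $|m_j|\le\frac12$ for even $j$.

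Suppose the odd harmonics of $w$ have norm at most $a=0.105$ and the even ones at most $b=0.02$. Those of its image then have norms at most
$$0.9(0.1+6ab+a^3+3ab^2)<a,\qquad \tfrac12(3a^2+3b^2+3a^2b+b^3)<b .$$
On this set the map has Lipschitz constant at most $0.9(\frac68+\frac3{64})<1$. Its fixed point satisfies $|w|\le\frac18$ and $|\dot w|\le0.134$.

This defines $z_-=(x_-,y_-)$, and by symmetry $z_+(t)=-z_-(t+\pi)$. The stiffness $q=3x_-^2-1$ obeys $1.29\le q\le2.8$ and $|\dot q|\le0.91$. In particular,

$$1\le q\le3,\qquad|\dot q|\le\tfrac34q. \tag{2}$$

**A trap in the right well.** Define
$$V=\tfrac14(x^2-1)^2+\tfrac12y^2+\tfrac14(x-1)y+\tfrac1{16}(x-1)^2,$$
$$\mathcal R=\{x>0.2,\ V<0.2704\},\qquad \mathcal R_v=\{x\ge0.2,\ V\le v\}.$$
Let $\Omega$ be the open set of states at $t=0$ whose uncoupled trajectories enter $\mathcal R$.

**Lemma 1.** *For $0.26\le v<0.2704$, the vector field points strictly into the compact set $\mathcal R_v$, uniformly in time. The set $\Omega$ contains the basin of $z_+$. For attractor switching and large-volume perturbations, each of the events $z\in\Omega$ and $\frac12(z+z_-(0))\in\Omega$ has positive $\nu$-probability.*

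*Proof.* Differentiation gives
$$-4\dot V=y^2-4\gamma y+(x-1)^2x(x+1)-\gamma(x-1)\ge(|y|-0.2)^2-0.04+Q(x),$$
where $Q=|x-1|\,(|F(x)|-0.1)$ for $x>0$.

On $[0.2,0.75]$ the function $Q$ is log-concave and exceeds $0.04$ at both ends, hence throughout. It also exceeds $0.04$ for $x\ge1.2$, and $Q\ge-0.0025$ in between. For $x\ge0.2$, the inequality $\dot V\ge0$ therefore forces $0.75<x<1.2$ and $|y|<0.41$, and there $V<0.17$.

On the line $x=0.2$ we have $V=0.2504+\frac12(y-0.2)^2$, so $V\le v$ forces $\dot x=y>0$. This proves the first claim. It also shows that a trajectory reaching $x=0.2$ with $0<y<0.4$ enters $\mathcal R$.

The cycle $z_+$ and the point $(1,0)$ lie in $\mathcal R$. Since $\Omega$ is open, it remains to find one suitable midpoint for each scheme.

For switching, $z=z_+(\pi)$ has midpoint $(0,0)$. Start there. While $0<t\le\pi$ and $x\le0.2$, we have $F+\gamma\ge\gamma\ge0$, so $y>0$ and $y+x/2\ge0.1(1-\cos t)$. If this lasted until $t=\pi$, integration would give $x(\pi)\ge0.24-0.16e^{-\pi/2}>0.2$. Hence $x=0.2$ is reached with $y>0$. The line $y=x+0.1$ is not crossed on the way, since $\dot y-\dot x\le-\frac12(x+0.1)$ on it. So $y\le0.3$ on arrival.

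For the large volume, $z=(-\frac18,0.76)-z_-(0)$ lies in $[-1,1]^2$ and has midpoint $(-\frac1{16},0.38)$. Use $dy/dx=(F+\gamma)/y-\frac12$. The negative part of $F-0.1$ has integral less than $0.0135$ over $[-\frac1{16},0.2]$. While $y\ge0.1$, the total decrease of $y$ is therefore below $0.135+0.132$, so $y$ stays above $0.1$. When $y\ge0.38$ we have $dy/dx\le(x-0.09)_+/0.38$, so $y<0.396$ on arrival. ∎

## Arbitrary network of multi-stable oscillators

In this section $P$ is any stochastic matrix. We write $(\xi_i,\eta_i)=z_i-z_-$ and assume $|\xi_i(0)|+|\eta_i(0)|\le R\,\mathbf 1_H(i)$, with $R\ge1$ and $H$ nonempty.

**Lemma 2.** *There is $R_C$, depending only on $C$ and $R$, such that $|x_i(t)|,|y_i(t)|\le R_C$ for all $i$ and all $t\ge0$.*

*Proof.* Here $M_C$ depends on $C$ and $R$. At one node let $u=(Px)_i$ and
$$E=\tfrac14x^4+\tfrac12y^2+\tfrac18xy\ \ge\ \tfrac18x^4+\tfrac14y^2-1 .$$
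Then $\dot E$ equals $Cx^3(u-x)-\frac38y^2-\frac18x^4$ plus multiples of $xy$, $uy$, $x^2$, $\gamma x$ and $\gamma y$. Young's inequality, including $x^3(u-x)\le\frac14(u^4-x^4)$, gives
$$\dot E+\tfrac1{16}E\le(\tfrac C4+\tfrac1{64})u^4-(\tfrac C4+\tfrac5{64})x^4+M_C .$$
Let $I_i=\int_0^Te^{-(T-t)/16}x_i^4\,dt$ and $I=\max_iI_i$. By Jensen's inequality,
$$E_i(T)+(\tfrac C4+\tfrac5{64})I_i\le(\tfrac C4+\tfrac1{64})I+M_C .$$
At a maximizing node this bounds $I$. It then bounds every $E_i(T)$, uniformly in $T$. ∎

The quantity $(P^j\mathbf 1_H)_i$ is the probability that a random walk from $i$ is in $H$ after $j$ steps. These probabilities control recovery.

**Theorem 2.** *There are absolute constants $c_1,c_2\in(0,1]$ with the following property. For $C\ge1$ put $\theta=(1+c_1C^{-3/2})^{-1}$ and*
$$B(H)=\max_i\sum_{j\ge0}\theta^j\,(P^j\mathbf 1_H)_i^2 .$$
*If $R^2B(H)\le c_2C^{1/8}$, the network recovers.*

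The proof propagates an $L^2$ gain along a chain, as in the theory of string stability [11]. Here the chain is indexed by the powers of $P$.

*Proof. Step 1: one driven unit.* On $[0,T]$ consider

$$\dot\xi=\eta+C(u-\xi),\qquad\dot\eta=-q\xi-\tfrac12\eta+f, \tag{3}$$

with arbitrary continuous inputs $u,f$. Let $\|\cdot\|$ be the $L^2[0,T]$ norm, and set
$$r=|\xi(0)|+|\eta(0)|,\qquad\varphi=\int_0^T|f|\,dt,$$
$$D^2=\xi(T)^2+\tfrac13\eta(T)^2+\tfrac1{12}\|\eta\|^2+C\|u-\xi\|^2,\qquad \Lambda=D+r+\varphi .$$
By (2),
$$\frac d{dt}\Big(\xi^2+\frac{\eta^2}q\Big)\le C(u^2-\xi^2)-C(u-\xi)^2-\tfrac1{12}\eta^2+2|\eta f|.$$
Integration gives

$$D^2+C\|\xi\|^2\le C\|u\|^2+r^2+2\varphi\sup|\eta|. \tag{4}$$

Let $h(t)=\eta(t)-\int_0^te^{-(t-s)/2}f(s)\,ds$. Then $\dot h=-q\xi-h/2$, and both $\sup|h-\eta|$ and $\|h-\eta\|$ are at most $\varphi$. In particular $\|h\|,|h(T)|\le M\Lambda$. Integrate
$$\frac d{dt}(\xi h)=h\eta+Ch(u-\xi)-q\xi^2-\tfrac12\xi h$$
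and use $C\|u-\xi\|\le\sqrt C\,D$. This yields

$$\|\xi\|^2\le MC^{1/2}\Lambda^2. \tag{5}$$

Also $\sup h^2\le r^2+6\|\xi\|\|h\|$, so $\sup|\eta|\le MC^{1/8}\Lambda$. The last term of (4) is thus at most $\frac12D^2+M(r^2+C^{1/4}\varphi^2)$.

Of the remaining $\frac12D^2$ on the left of (4), one half dominates $\frac14\xi(T)^2$. By (5), the other half dominates $c_1C^{-1/2}\|\xi\|^2-M(r^2+\varphi^2)$ for a suitable $c_1$. Hence

$$\tfrac14\xi(T)^2+\theta^{-1}C\|\xi\|^2\le C\|u\|^2+M\big(r^2+C^{1/4}\varphi^2\big). \tag{6}$$

*Step 2: the network.* Node $i$ obeys (3) with $u=(P\xi)_i$ and $f_i=-3x_-\xi_i^2-\xi_i^3$. The coefficient $q(t)$ is the same at all nodes. So $\big((P^j\xi)_i,(P^j\eta)_i\big)$ also obeys (3), with inputs $(P^{j+1}\xi)_i$ and $(P^jf)_i$. For this pair,
$$r\le R(P^j\mathbf 1_H)_i,\qquad \varphi\le\Phi:=\max_l\int_0^T|f_l|\,dt .$$
Iterate (6) over $j=0,1,\dots$. The remainder vanishes, because $\theta<1$ and $\|(P^j\xi)_i\|$ is bounded in $j$. Since $\sum_j\theta^j\le MC^{3/2}$, we obtain
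$$\tfrac14\xi_i(T)^2+C\|\xi_i\|^2\le M\big(R^2B+C^{7/4}\Phi^2\big).$$

Let $\alpha(T)=\max_i\big(\sup_{t\le T}\xi_i^2+C\|\xi_i\|^2\big)$. From $|f_i|\le(4+|\xi_i|)\xi_i^2$ we get $\Phi\le(4+\sqrt\alpha)\,\alpha/C$. Therefore
$$\alpha\le M_1\big[R^2B+C^{-1/4}(\alpha^2+\alpha^3)\big]$$
with an absolute constant $M_1\ge1$.

Put $b=M_1R^2B$. As $B\ge1$, we have $b\ge\max(1,\alpha(0))$. If $\alpha(T)=2b$ for some $T$, then $1\le12M_1C^{-1/4}b^2\le12M_1^3c_2^2$, which is false for small $c_2$. By continuity, $\alpha<2b$ for all time.

Thus $\xi_i\in L^2(0,\infty)$. Its derivative is bounded by Lemma 2, so $\xi_i\to0$. The second equation of (3) then gives $\eta_i\to0$. ∎

## Weakly attached star of multi-stable oscillators

A *weak star* consists of a centre and $K'\ge K$ adjacent leaves, where the centre has at most two other neighbours. We fix
$$K=\max(3,\lceil4C^2R_C\rceil).$$
Strongly coupled units follow their average [12]. We need a version of this principle that is uniform in $K'$ and in the surrounding network. Let $z_0$ be the state of the centre, $\bar z$ the mean state of the leaves, and $(X,Y)=\frac12(z_0+\bar z)$.

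**Lemma 3.** *Let $\mathcal K\subset\Omega$ be compact and let $C\ge C_0(\mathcal K,R)$. If some weak star has $(X,Y)(0)\in\mathcal K$, the network does not recover.*

*Proof.* By Lemma 1 and compactness, there are $T_0\ge1$ and $v\in[0.26,0.2704)$ such that all uncoupled trajectories from $\mathcal K$ lie in the interior of $\mathcal R_v$ at time $T_0$. Let $R_1$ exceed by $3R+2$ the supremum of $|x|$ on these trajectories and on $\mathcal R$. We argue up to the first time that some node of the star has $|x|=R_1$. Until then its $y$-coordinates are bounded independently of $C$ and $K'$.

The centre and the leaves satisfy
$$\dot x_0=y_0+C(\bar x-x_0)+e,\qquad\dot x_j=y_j+C(x_0-x_j),$$
where $|e|\le4CR_C/K\le1/C$ by Lemma 2. So $x_0-\bar x$ and $x_j-\bar x$ relax at rates $2C$ and $C$ under bounded forcing. Every node of the star therefore obeys $|x-X|\le3Re^{-Ct}+M/C$. Consequently
$$\dot X=Y+O(1/C),\qquad\dot Y=F(X)-\tfrac12Y+\gamma+O(e^{-Ct}+1/C).$$

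By Grönwall's inequality, $(X,Y)$ stays within $M/C$ of the uncoupled trajectory on $[0,T_0]$. For large $C$ it is thus in $\mathcal R_v$ at $T_0$. Afterwards the errors are $O(1/C)$, and Lemma 1 keeps it there. These bounds also show that $|x|=R_1$ is never reached. Hence $X\ge0.2$ for all $t\ge T_0$. ∎

Call a weak star *exposed* if its centre is attacked and one of the following holds:

- none of its leaves is attacked;
- $K'=K$ and all its leaves are attacked.

For the schemes in Theorem 1(b), Lemma 1 provides closed discs $\mathcal K_1,\mathcal K_2\subset\Omega$ with $\nu(2\mathcal K_1-z_-(0))>0$ and $\nu(\mathcal K_2)>0$. Take $\mathcal K=\mathcal K_1\cup\mathcal K_2$. Lemma 3 applies to a star of the first kind if its centre lands in $2\mathcal K_1-z_-(0)$. It applies to one of the second kind if all its $K+1$ nodes land in $\mathcal K_2$.

These events are independent for disjoint stars. With $J$ disjoint exposed stars, we conclude that

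$$\Pr(\text{recovery}\mid\text{network},H)\le(1-\rho)^J, \tag{7}$$

where $\rho>0$ depends only on $C$ and $\nu$. For small-volume perturbations, (7) holds with $J$ counting stars of the second kind.

## Scale-free tree of multi-stable oscillators

### Subtree statistics

The *size* $s_v$ of a node $v$ is the number of nodes in its subtree, including $v$. Its *branches* are the subtrees of its children.

Insert each new child at a uniform position among its siblings. Then $T_s$ is uniform among the $(2s-3)!!$ plane-oriented recursive trees [13]. Given their node sets, disjoint subtrees are therefore independent trees of the same kind. A *shape* is an unlabelled plane tree. The following facts are standard in the theory of these trees, and we derive them in the form we need.

Define $p_s\asymp s^{-3/2}$ and $u_s\asymp(s+1)^{-1/2}$ by
$$\sum_sp_sx^s=1-\sqrt{1-x},\qquad\sum_su_sx^s=(1-x)^{-1/2}.$$
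Both sequences decrease, and $u_{s-1}=2sp_s$. For a shape $t$, let $\pi(t)=p_{|t|}\Pr(T_{|t|}\text{ has shape }t)$. This is a probability distribution on shapes. Counting the ways to share the labels among the branches gives

$$\Pr(\text{the root of }T_s\text{ has branches }t_1,\dots,t_d)=\frac{\pi(t_1)\cdots\pi(t_d)}{u_{s-1}},\qquad\sum_l|t_l|=s-1. \tag{8}$$

**(F1)** *The root of $T_s$ has on average at most $M\sqrt s\,j^{-3/2}$ branches of size $j$. Its first $\ell$ branches exist and are independent samples from $\pi$, up to a total variation error $M\ell/\sqrt s$.*

The mean is $\sum_{a+b=s-1-j}u_ap_ju_b/u_{s-1}=p_j/u_{s-1}$. Prescribed first branches of total size $\Sigma<s$ have probability $\prod_l\pi(t_l)\,u_{s-1-\Sigma}/u_{s-1}\ge\prod_l\pi(t_l)$. Independent samples have total size at least $s$ with probability at most $\ell\,\mathbb E_\pi\min(|t|,s)/s\le M\ell/\sqrt s$.

**(F2)** *For $s<N$, the mean number of nodes of size $s$ in $T_N$ is $(2N-1)\mu_s$, where $\mu_s=1/(4s^2-1)$. If $Z$ counts the non-root nodes whose subtree belongs to a given family of shapes, then*
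$$\operatorname{Var}Z\le\mathbb EZ+2\,\mathbb E(\text{number of ancestor–descendant pairs among them}).$$

Put $W=2N-1$. A subtree of size $s$ receives the next node with probability $(2s-1)/W$. The mean follows by induction from $(2s-3)\mu_{s-1}=(2s+1)\mu_s$ and $3\mu_1=1$.

Next, the mean number of ordered pairs of disjoint subtrees of sizes $s,s'$ is at most $W^2\mu_s\mu_{s'}$. At time $N+1$ there are no such pairs unless $N\ge s+s'$. In that case induction bounds the mean by
$$\big[W^2-(2s+2s'-2)W+(2s+1)W+(2s'+1)W\big]\mu_s\mu_{s'}\le(W+2)^2\mu_s\mu_{s'} .$$
Disjoint pairs therefore contribute at most $(\mathbb EZ)^2$ to $\mathbb EZ^2$, which proves (F2).

In particular, the mean number of nodes of size at least $S$ is $O(N/S)$. Applying this again inside a subtree shows that a family with sizes in $[S,2S]$ has $\operatorname{Var}Z=O(N/S)$. For a single shape, $\operatorname{Var}Z\le\mathbb EZ$.

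**(F3)** *For $s\ge2$, the root of $T_s$ has fewer than $k$ children with probability at most $Mk^2/s$. The mean number of nodes of degree at least $k$ in $T_N$ is at most $1+MN/k^2$.*

By Lagrange inversion, $d$ independent sizes sum to $a$ with probability $\frac d{2a-d}\binom{2a-d}a2^{d-2a}\le d\,a^{-3/2}$. With (8) this gives the first claim.

If $\omega$ is the attachment weight of the root of $T_s$, induction gives $\mathbb E\,\omega(\omega+1)(\omega+2)(\omega+3)=8/\mu_s$. So $\mu_s\Pr(\omega\ge k)\le\min(\mu_s,8/k^4)$. Summing over $s$ with (F2) gives the second claim.

### Nodes that can be attacked harmlessly

Let $L=\lceil1/(1-\theta)\rceil$. A node with $d$ children is *anchored* if, for every shape $t$ with $|t|\le L$, at least $\frac12\pi(t)(d+1)$ of its branches have shape $t$.

**Lemma 4.** *If $C\ge2$ and every node of $H$ is anchored, then $B(H)\le M\ln C$. Hence, for $C\ge C_0(R)$, the network recovers from any attack confined to anchored nodes, however many they are.*

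*Proof.* For $|\zeta|=\sqrt\theta$ let $g=\sum_j\zeta^jP^j\mathbf 1_H$, so that $g=\mathbf 1_H+\zeta Pg$. Since $|\zeta|<1$, the maximum $G$ of $|g_i|$ is attained at some $v\in H$.

Anchored nodes have size greater than $L$, so a branch $t$ of $v$ with $|t|\le L$ avoids $H$. Let $i$ be the root of this branch, and let $2\sigma-1$ be the time a random walk from $i$ takes to reach $v$. Then $\zeta g_i=\Psi_t(\zeta^2)g_v$, where $\Psi_t(x)=\mathbb E\,x^\sigma$.

Multiply the equation at $v$ by $k_v\overline{g_v}/G$ and take real parts. Bounding all other neighbours by $G$ gives $G\sum(1-\operatorname{Re}\Psi_t)\le k_v$, where the sum runs over the branches of size at most $L$. Since $v$ is anchored,

$$G\le2/\kappa,\qquad\kappa=\sum_{|t|\le L}\pi(t)\big(1-\operatorname{Re}\Psi_t(\zeta^2)\big). \tag{9}$$

Conditioning on the first step gives $\Psi_t(x)\big[1+\sum_l(1-\Psi_{t_l}(x))\big]=x$, where the $t_l$ are the branches of the root of $t$. Differentiating twice at $x=1$ and recursing yields
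$$\mathbb E\sigma=|t|,\qquad\mathbb E\,\sigma(\sigma-1)=2\sum_{l\in t}s_l(s_l-1).$$
Average over $t=T_s$. By (F2), the second quantity is at most $2s(s-1)+\frac12(2s-1)(s-1)$, so $\mathbb E\sigma^2\le3s^2$. The Paley–Zygmund and Markov inequalities now give
$$\Pr(s/2<\sigma\le9s)\ge\tfrac1{12}-\tfrac1{27}>0 .$$

Write $\zeta^2=\theta e^{i\phi}$ with $|\phi|\le\pi$, and put $\lambda=\max(|\phi|,1-\theta)$. Suppose first that $\lambda\le\frac1{18}$. The sizes $s\in[\frac1{18\lambda},\frac1{9\lambda}]$ are at most $L$ and carry $\pi$-mass at least $c\sqrt\lambda$. For each of them, $\frac1{36}<\sigma\lambda\le1$ with probability at least $c$. On that event,
$$1-\theta^\sigma\cos\sigma\phi\ge\min\big(1-e^{-1/36},\,1-\cos\tfrac1{36}\big).$$
If instead $\lambda>\frac1{18}$, the one-node shape alone contributes $\frac12(1-\theta\cos\phi)\ge c$.

In both cases $\kappa\ge c\sqrt\lambda$. Parseval's identity and (9) give
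$$B(H)\le M\int_{-\pi}^{\pi}\frac{d\phi}{\max(|\phi|,1-\theta)}\le M\ln C .$$
For large $C$, Theorem 2 applies. ∎

From now on $C$ is fixed and large enough for Lemmas 3 and 4, and constants may depend on it. "With high probability" (whp) refers to $N\to\infty$.

**Lemma 5.** *The root of $T_s$ is unanchored and has at least $k\ge0$ children with probability at most $Me^{-ck}/s$. Hence the mean number of such nodes of size at least $S$ in $T_N$ is at most*

$$Me^{-ck}N/S^2. \tag{10}$$

*Proof.* The case $s=1$ is trivial. Otherwise apply (8) with $d$ branches, viewed as independent samples from $\pi$. One of them has size at least $(s-1)/d$, and there are $d$ choices for it.

If the root is unanchored, the other $d-1$ samples contain fewer than $\frac12\pi(t)(d+1)$ copies of one of finitely many shapes $t$. By the Chernoff bound this has probability at most $Me^{-cd}$. Given these samples, the large branch must have one prescribed size, which has probability at most $M(d/s)^{3/2}$.

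Dividing by $u_{s-1}$ gives $Md^{5/2}e^{-cd}/s$. Sum over $d\ge k$, and then over $s\ge S$ using (F2). ∎

The order $1/s$ is attained by weak stars. Call a node of size $s>K+2$ *weak* if its branches are $K$ leaves followed by exactly one more branch. Such a node is the centre of a weak star. By (8),

$$\Pr(\text{the root of }T_s\text{ is weak})=\frac{2^{-K}p_{s-1-K}}{2sp_s}\asymp\frac1s. \tag{11}$$

To prove Theorem 1 it now suffices to show two things. Below $n^*$, all attacked nodes are anchored whp, so Lemma 4 applies. Above $n^*$, the number of exposed stars diverges in probability, so (7) applies.

By (F2), leaves make up a fraction $\frac23+o(1)$ of the nodes whp. Since $n\le N/4$, the degree and betweenness rules attack no leaf.

### Random attacks

By (F2), whp at least $cN$ nodes have as their subtree a star with exactly $K$ leaves. These weak stars are disjoint. The number of attacked centres is hypergeometric with mean at least $cn$, so it diverges if $n$ does.

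Condition on which centres are attacked. At least $3N/4$ nodes are not centres, and at most $N/4$ of them are attacked. Reveal any bounded number of leaves one at a time. Each is spared with conditional probability at least $\frac12$. So the number of exposed stars diverges, and $\mathrm{BS}\to0$.

For fixed $n$, an exposed star occurs with probability bounded below. An anchored shape exists by Lemma 5, and by (F2) it occupies a positive fraction of the nodes. So all $n$ attacked nodes are anchored with probability bounded below. Hence $\mathrm{BS}$ stays away from both $0$ and $1$.

For part (c), the mean number of completely attacked stars is at least $cN(n/N)^{K+1}$. Their indicators are negatively correlated, so their number diverges when $n\gg N^{1-1/(K+1)}$.

### Attacks by degree

Let $n\ll N/(\ln N)^2$. Choose $k=\lceil A_1\ln N\rceil$ with $A_1$ so large that (10) tends to zero for $S=1$. Then whp every node with at least $k$ children is anchored.

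Now take $S=A_2k^2$ with $A_2$ large. By (F3), a node of size in $[S,2S]$ has at least $k$ children with probability at least $\frac12$. By (F2), there are whp at least $cN/S>n$ such nodes. So every attacked node has degree at least $k+1$, and is anchored.

Let $n\gg N/(\ln N)^2$, and put $k=\lfloor\frac12\log_2N\rfloor$. By (8) and (F2), the mean number of subtrees that are stars with $k$ leaves is at least $c2^{-k}N/k^2\to\infty$. Their number therefore diverges. By (F3), whp fewer than $n$ nodes have degree at least $k+1$. So all these stars are exposed.

### Attacks by betweenness

Betweenness in a tree is controlled by subtree size [14]. The number $\beta(v)$ of pairs separated by $v$ satisfies
$$(s_v-1)(N-s_v)\le\beta(v)\le(s_v-1)N .$$
For $2\le S\le N/4$, let $U_S=\{v:\beta(v)\ge(S-1)N/2\}$. This set contains every node of size in $[S,2S]$, and all its nodes have size at least $S/2$.

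Let $n\ll\sqrt N$, and choose $\sqrt N\ll S\ll N/n$. By (F2), $|U_S|\ge cN/S>n$ whp, so $H\subset U_S$. By (10), the mean number of unanchored nodes in $U_S$ is $O(N/S^2)\to0$.

Let $n\gg\sqrt N$, and choose $N/n\ll S\ll\sqrt N$. Now $\mathbb E|U_S|=O(N/S)\ll n$, so $U_S\subset H$ whp. By (11), the number $Z$ of weak nodes with size in $[S,2S]$ has $\mathbb EZ\asymp N/S^2\to\infty$. The last branch of each contains on average $O(1)$ nodes of size at least $S$. Thus (F2) gives $\operatorname{Var}Z=O(\mathbb EZ)$. So $Z$ diverges, and all these stars are exposed.

### Attacks by closeness

Let $\Gamma(v)$ be the sum of the distances from $v$. Let $o$ be the deepest node of size greater than $N/2$; it is a centroid of the tree (cf. [15]).

Fix a small $\varepsilon>0$. By (F2), outside an event of probability $O(\varepsilon)+o(1)$, no node has size within $\varepsilon N$ of $N/2$. We work outside this event and let $\varepsilon\to0$ at the end. Every component of $T_N-o$ then has fewer than $(\frac12-\varepsilon)N$ nodes.

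A step away from $o$, across an edge with $s$ nodes beyond it, increases $\Gamma$ by $N-2s\ge2\varepsilon N$. Suppose $s_v\le\varepsilon N$ and $v$ is not a child of $o$. The path from $o$ to $v$ has at least two steps, and its last step comes from the parent of $v$. Therefore $\Gamma(v)\ge\Gamma(o)+2\varepsilon N+(N-2s_v)\ge\Gamma(o)+N$.

It follows that
$$U'_S=\{v:\Gamma(v)\le\Gamma(o)+N-2S\}$$
consists of the children of $o$ of size at least $S$, together with some nodes of size greater than $\varepsilon N$. The latter number $O(1/\varepsilon)$ on average, and by (10) they are all anchored whp.

The mean number of nodes of size greater than $N/2$ is $O(1)$. By a union bound over them, mean-value bounds and whp statements for the root of $T_s$, uniform in $N/2<s\le N$, also hold for $o$.

Let $n\ll N^{1/3}$. Choose $N^{1/3}\ll S\ll N/n^2$, and then $n\sqrt S\ll\ell\ll\sqrt N$. By (F1), whp at least $c\ell/\sqrt S>n$ of the first $\ell$ branches of $o$ have size at least $S$. Hence $H\subset U'_S$. By (F1) and Lemma 5, the mean number of unanchored children of $o$ of size at least $S$ is at most
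$$M\sum_{j\ge S}\sqrt N\,j^{-3/2}j^{-1}=O(\sqrt N\,S^{-3/2})\to0 .$$

Let $n\gg N^{1/3}$. Choose $S\to\infty$ with $N/n^2\ll S\ll N^{1/3}$, and then $S^{3/2}\ll\ell\ll\sqrt N$. By (F1), the mean number of children of $o$ in $U'_S$ is $O(\sqrt{N/S})\ll n$. So $U'_S\subset H$ whp.

By (11), a sample from $\pi$ is weak and has size at least $S$ with probability of order $S^{-3/2}$. Given this, each particular size has probability $O(1/S)$. So the first $\ell$ children of $o$ include weak nodes of a diverging number of distinct sizes $s\ge S$, and all of these nodes are attacked.

The $K$ leaves of such a node share the value $\Gamma=\Gamma(o)+2N-2s-2$. The cutoff of the ranking splits at most one value of $\Gamma$. Apart from at most one size, each of these stars therefore has all or none of its leaves attacked, and is exposed. This completes the proof of Theorem 1. ∎

## Discussion

We have found the order of the fatal attack size for four attack rules on a strongly coupled scale-free tree. All four critical fractions vanish, in line with the numerical finding of [3,4] for $m=1$. Their rates differ widely: $N^{-1}$, $N^{-2/3}$, $N^{-1/2}$ and $(\ln N)^{-2}$. *In this regime random attacks are the most efficient, followed by attacks by closeness, by betweenness and by degree.* This ordering holds for attractor switching and large-volume perturbations, and random attacks beat degree attacks under all three schemes. Hence neither the superiority of targeted attacks nor the primacy of betweenness is a general property of Eq. (1).

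The reason is that a typical hub carries branches of all sizes, which absorb its perturbation. The centre of a weak star holds half the weight of an almost isolated group, and can switch that group permanently. Each ranking becomes fatal at the scale where it first reaches such centres. Since the tree contains order $N$ weak stars, shielding any $o(N)$ nodes from attack leaves it vulnerable to every random attack of diverging size.

The result has the following limits.

- The constant $C_0$ is independent of $N$, but it is large and has not been optimized. Theorem 1 therefore does not contradict the simulations of [3] at $C=1$ and $N=100$.
- As in [2], unattacked nodes start on the synchronous orbit, whereas [3] spreads them over the limit cycle.
- Basin Stability counts a single permanently switched star as a failure. It does not measure the extent of the damage.
- Theorem 2 applies to every network, but we claim no thresholds for $m\ge2$ or for chaotic nodal attractors.
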